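\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\oF{\overline{\mathcal F}}
\def\hF{\widehat{\mathcal F}}
\def\fX{{\mathfrak X}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\fk{{\mathfrak k}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\reg{{\mathrm{reg}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}

\title{Closed Approximations of Singular Riemannian Foliations}
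\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghys proved in 1984 that a regular Riemannian foliation on a compact simply connected manifold is a limit of Riemannian foliations with compact leaves. We settle whether this holds for singular Riemannian foliations. It does whenever the infinitesimal foliations have compact leaves, and in particular for all orbit-like and all infinitesimally polar foliations. In this case we construct a smooth deformation to closed foliations, and we recover the original leaf closures from an isometric torus action on the new leaf space. The proof lifts the linearized foliation around a leaf closure to a frame bundle, where the periods that vanish at that closure are seen to form a lattice. In general the theorem fails. We exhibit a homogeneous foliation of the round sphere $S^{17}$ such that no closed singular Riemannian foliation, for any metric, has the same leaf dimension at every point.
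\end{abstract}

\maketitle

\section{Introduction}

In this paper, we decide whether the approximation theorem of Ghys extends to singular Riemannian foliations. We prove that it extends to all infinitesimally closed foliations (Theorem \ref{thm:main}), and that it is false if this hypothesis is dropped (Corollary \ref{cor:perles}).

A \emph{singular foliation} $\cF$ of a manifold $M$ is a partition into connected immersed submanifolds whose tangent spaces are spanned by the module $\fX(\cF)$ of smooth vector fields tangent to all of them. A metric is \emph{adapted} to $\cF$ if a geodesic normal to one leaf is normal to every leaf that it meets. With such a metric, $\cF$ is a \emph{singular Riemannian foliation} (SRF). It is \emph{closed} if its leaves are closed. An SRF induces an infinitesimal foliation on the normal space of the leaf at each point, and we call it \emph{infinitesimally closed} if all of these are closed. We say that foliations $\cF_n$ \emph{converge} to $\cF$ if the orthogonal projections onto $T_x\cF_n$, for a fixed metric, converge uniformly in $x$ to those onto $T_x\cF$. For regular foliations this is the usual $C^0$ convergence of plane fields.

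Ghys \cite{ghys} showed that every regular Riemannian foliation on a compact simply connected manifold is a limit of closed ones. Haefliger and Salem \cite{hs} then described the transverse structure of these foliations by torus actions on orbifolds. Caramello and T\"oben \cite{ct} developed these results into a deformation method for Killing foliations, which reduces questions about non-closed leaves to questions about torus actions.

Singular Riemannian foliations were introduced by Molino \cite{molino}. His conjecture that the leaf closures form an SRF $\oF$ was proved by Alexandrino and Radeschi \cite{ar}. Singular Killing foliations were subsequently defined by Alexandrino and Caramello \cite{ac} and studied in \cite{car}. Caramello and dos Santos connect them with the regular theory by passing to another space, through blow-ups in \cite{cs1} and, in the infinitesimally polar case, through geometric resolutions in \cite{cs2}. We deform the singular foliation on $M$ itself, and we assume neither polarity nor homogeneity. Infinitesimally closed foliations include the infinitesimally polar ones \cite{lyt} and the orbit-like ones, and their singularities may be modelled on any closed SRF of a round sphere.

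Our starting point is the proof of Molino's conjecture by de Melo and Struchiner \cite{ms}. They lift the linearized foliation around a leaf closure $B$ to the frame bundle of $\nu B$, show that the lift is a regular Riemannian foliation, and push its closure down. We use this lift to control periods.

More precisely, on a generic leaf closure $\cF$ is the kernel of a closed vector-valued $1$-form $\theta$. Following Tischler \cite{tischler} and Ghys, one would like to make the periods of $\theta$ rational. The difficulty is that $\theta$ can blow up along the other leaf closures $B$, and adding a smooth closed form near $B$ does not change the periods of the cycles that vanish there. The frame bundle shows that, for an infinitesimally closed foliation, these periods form a lattice in the subspace that they span. A small change of them can therefore be absorbed by a linear map. In general the vanishing cycles can instead obey incidence relations which have no rational solution. We obtain such relations from the non-rational point configuration of Perles.

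The paper proceeds as follows:
\begin{itemize}
\item In Section \ref{sec:twist} we twist an SRF by a closed $1$-form and give a criterion for a metric to be adapted.
\item In Section \ref{sec:frames} we use the frame bundle to represent the Molino sheaf by smooth vector fields and to prove the lattice property, Proposition \ref{prop:lattice}.
\item In Section \ref{sec:deform} we glue the twists and prove Theorem \ref{thm:main}.
\item In Section \ref{sec:perles} we attach an SRF of a sphere to each planar point configuration. Theorem \ref{thm:config} shows that it has a closed counterpart exactly when the configuration is rational.
\end{itemize}

\section{Twisted Foliations and Adapted Metrics}\label{sec:twist}

This section contains the local part of the construction. Throughout the paper, $\cF$ is an SRF on a compact connected Riemannian manifold $(M,g)$. We use the following standard facts; see \cite[Ch.~6]{molino} and \cite{ac,ar,lt,mr}.

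\begin{enumerate}[(S1)]
\item Near a point $x$ of a $k$-dimensional leaf $L_x$, the foliation is diffeomorphic to the product of the single leaf $\R^k$ with the infinitesimal foliation. The latter is a homothety-invariant SRF of the Euclidean space $\nu_xL_x$, with $\{0\}$ as a leaf.
\item The union $M_\reg$ of the leaves of maximal dimension is open. Its complement is a locally finite union of submanifolds of codimension at least two.
\item A leaf closure $B$ is a compact submanifold on which $\cF$ is regular with dense leaves. A thin \emph{tube} $U\cong\nu^\varepsilon B$ is saturated, and its homotheties map leaves to leaves. The projection $p:U\to B$ maps each leaf submersively onto a leaf. The components of the intersections of the leaves with $\nu_bB$ form an SRF $\cF_b$ of this Euclidean space. It is the infinitesimal foliation at $b$, up to a factor foliated by points.
\item The leaves of a closed SRF are equidistant, and its regular leaves have finite holonomy. The \emph{principal} leaves, which are the regular leaves without holonomy, fill an open dense connected subset of each connected saturated open set. They are the fibers of a fiber bundle, whose base is convex and dense in the leaf space.
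\end{enumerate}

Let $N\cF\subset T^*M$ be the annihilator of $T\cF$, which is a closed set. For a dense set of vectors $v\in\nu_xL_x$, the normal geodesic $\exp(tv)$ lies in $M_\reg$ for small $t>0$. Hence
\begin{equation}\label{eq:dense}
N\cF|_{M_\reg}\ \text{is dense in}\ N\cF .
\end{equation}
In particular, a smooth vector field tangent to $\cF$ on $M_\reg$ belongs to $\fX(\cF)$.

A metric is bundle-like for a regular foliation exactly when its cometric, restricted to the conormal bundle, is invariant under the flows tangent to the leaves. The next lemma is a version of a criterion found in \cite[Ch.~6]{molino} and \cite{alex}. We prove it in the local form that we need.

\begin{lemma}\label{lem:adapted}
Let $\cG$ be a singular foliation which is locally diffeomorphic to an infinitesimally closed SRF. A metric $g'$ which is bundle-like on the regular part of $\cG$ is adapted to $\cG$.
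\end{lemma}

\begin{proof}
The set of times at which a geodesic is normal to $\cG$ is closed, so it suffices to show that it is open. By (S1) we may work near the origin of $\R^k\times V^\varepsilon$, where $V^\varepsilon$ is a ball in a Euclidean space, and the leaves are $\R^k\times L_v$ with $L_v$ compact.

By \eqref{eq:dense}, flows tangent to $\cG$ preserve the cometric on all of $N\cG$. In particular this restriction does not depend on $u\in\R^k$. Let $h$ be the restriction of the cometric to $T^*V^\varepsilon$ at $u=0$. Using a cutoff function of $u$, interpolate between the cometric of $g'$ and the sum of $h$ with a flat cometric on $\R^k$. This changes nothing on $N\cG$ or near the origin, and it allows us to replace $\R^k$ by a torus $T^k$. The leaves are now compact and vary continuously in the Hausdorff distance.

Let $r$ be the distance to $T^k\times\{0\}$. Take a point $y$ near this leaf, and a shortest unit speed geodesic $c$ from this leaf to $y$. Let $m(s)$ be the maximum of $r$ on the leaf through $c(s)$. Then $m$ is continuous and $m(0)=0$.

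Fix $s>0$ and a point $z$ at which this maximum is attained. Then $dr_z$ is a unit covector in $N\cG$. Choose a composition $\varphi$ of flows tangent to $\cG$ with $\varphi(c(s))=z$. Since $\varphi^*dr_z$ is again a unit covector,
\[
m(s-\delta)\geq r\big(\varphi(c(s-\delta))\big)\geq m(s)-\delta-o(\delta)\qquad(\delta\downarrow0).
\]
It follows that $m(s)\leq s$ for all $s$. For $s=r(y)$ this says that $y$ maximizes $r$ on its own leaf. As $y$ is arbitrary, $r$ is constant on the nearby leaves. Thus the normal geodesics from the origin stay normal to $\cG$ for a short time.
\end{proof}

A vector field is \emph{foliate} if its local flow preserves $T\cF$. It is \emph{transverse Killing} if, in addition, the flow preserves the transverse metric on $M_\reg$. Both properties are unchanged by adding an element of $\fX(\cF)$.

\begin{definition}[Twisted Distribution]
Let $\fa$ be a finite-dimensional vector space. Let $\xi:\fa\to\fX(M)$ be a linear map whose values are transverse Killing fields with brackets in $\fX(\cF)$. For an $\fa$-valued $1$-form $\beta$ on an open set, put
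\[
P_\beta v=v-\xi(\beta(v)),\qquad \cD_\beta=\{v:P_\beta v\in T\cF\}.
\]
We call $\beta$ \emph{admissible} if $P_\beta$ is invertible. Equivalently, the endomorphism $I-\beta\xi$ of $\fa$ is invertible at every point.
\end{definition}

\begin{proposition}\label{prop:twist}
Let $\beta$ be closed and admissible. Near each point $x_0$ there is a local diffeomorphism fixing $x_0$ and carrying $\cD_\beta$ to $T\cF$. Thus $\cD_\beta$ is tangent to a singular foliation. The metric $P_\beta^*g$ is bundle-like on its regular part, and the fields $P_\beta^{-1}\xi(a)$ are transverse Killing for this foliation and metric.
\end{proposition}

\begin{proof}
Choose a basis of $\fa$. Let $\xi_1,\dots,\xi_d$ be the corresponding fields and $\varphi^1_t,\dots,\varphi^d_t$ their flows. These flows preserve each $\xi_i$ modulo $\fX(\cF)$. Write $\beta=d\psi$ near $x_0$, with $\psi(x_0)=0$, and set
\[
\varphi_x=\varphi^1_{-\psi^1(x)}\circ\dots\circ\varphi^d_{-\psi^d(x)},\qquad \Phi(x)=\varphi_x(x).
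\]
Then $d\Phi_{x_0}=P_\beta$, so $\Phi$ is a diffeomorphism near $x_0$. At every point,
\[
d\Phi_x(v)\equiv d\varphi_x(P_\beta v)\pmod{T\cF}.
\]
Each $\varphi_x$ preserves $T\cF$, the transverse metric, and the classes of the $\xi_i$. Hence $\Phi$ carries $\cD_\beta$ to $T\cF$, the transverse metric of $P_\beta^*g$ to that of $g$, and $P_\beta^{-1}\xi(a)$ to $\xi(a)$ modulo $\fX(\cF)$.
\end{proof}

\section{Frame Bundles and Vanishing Periods}\label{sec:frames}

This section describes $\cF$ around a leaf closure in terms of a Lie foliation on a frame bundle. In this section and the next, $\cF$ is infinitesimally closed.

Let $B$ be a leaf closure with tube $U$. We need three results from the literature.

\begin{enumerate}[1.]
\item The linearizations along $B$ of the fields in $\fX(\cF)$ are tangent to $\cF$. They project onto $T\cF|_B$, and their flows are linear isometries between the fibers of $\nu B$; see \cite{ar,mr}.
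\item Their lifts span an invariant regular foliation of the orthonormal frame bundle $O(\nu B)$ \cite[Thm.~4.1]{aims}. This foliation is Riemannian for an invariant metric \cite[Cor.~2.7 and Sec.~4]{ms}.
\item Lift a regular Riemannian foliation of a compact manifold to its bundle of transverse orthonormal frames. The closures of the lifted leaves are the fibers of a fiber bundle, and each of them carries a Lie foliation with dense leaves \cite[Ch.~4 and 5]{molino}.
\end{enumerate}

They give the following model, which is analogous to that of Haefliger \cite{hae} for regular foliations.

\begin{proposition}\label{prop:model}
There are
\begin{enumerate}[i)]
\item a compact Lie group $K$ and a connected principal $K$-bundle $E\to B$, with a $K$-invariant Lie foliation $\hF$ whose leaves are dense;
\item an orthogonal representation $V$ of $K$, with a $K$-invariant closed SRF $\cF_V$;
\end{enumerate}
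such that $U=E\times_KV^\varepsilon$. The quotient map $q:E\times V^\varepsilon\to U$ identifies $\cF_V$ with $\cF_b$ on each fiber, and
\begin{equation}\label{eq:model}
T\cF=dq\,(T\hF\oplus T\cF_V).
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ be the bundle of transverse orthonormal frames of the lifted foliation on $O(\nu B)$. It is a principal bundle over $B$ whose group $G$ is a product of two orthogonal groups, and its foliation is $G$-invariant. Every leaf closure in $Q$ projects onto $B$, because the leaves of $B$ are dense. So $G$ acts transitively on the manifold of leaf closures. A leaf closure $E$ is therefore a reduction of $Q$ to its stabilizer $K\subset G$. Let $\hF$ be its Lie foliation, and let $V$ be the model fiber of $\nu B$.

Each $e\in E$ over $b\in B$ gives an isometry $e:V\to\nu_bB$. Define $\cF_V$ by pulling back $\cF_{b_0}$ under one of them, $e_0$. The linearized flows preserve $\cF$, so $e(\cF_V)=\cF_b$ for all $e$ in the dense leaf through $e_0$.

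Now let $e$ be arbitrary. The tangent spaces of the foliations $\cF_b$ are spanned by smooth vertical fields on $U$, obtained by subtracting combinations of linearized fields from fields in $\fX(\cF)$. By continuity, each leaf of $\cF_b$ lies in a leaf of $e(\cF_V)$. Both foliations are closed and have the same generic dimension. Thus their generic leaves agree, and all their leaves agree by equidistance. In particular $K$ preserves $\cF_V$. Equation \eqref{eq:model} follows from (S3) and the first result above.
\end{proof}

The leaf closures in $M_\reg$ are compact, so Molino's theory applies there \cite[Ch.~5 and 6]{molino}. It provides a locally constant sheaf $\cC_\reg$ of transverse Killing fields, taken modulo $\fX(\cF)$, which commute with all global transverse fields. At each transverse orthonormal frame, their natural lifts span the tangent space of the closure of the lifted leaf, modulo the tangent space of that leaf. The \emph{Molino sheaf} $\cC$ is the direct image of $\cC_\reg$ on $M$.

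The strong Molino conjecture asserts that the sections of $\cC$ are smooth; see \cite{car,cs1}. We only need the infinitesimally closed case, together with the explicit representatives that the model provides.

The normal bundle of the Lie foliation $\hF$ is trivialized by its global transverse fields, $\nu\hF=E\times\fg$. The local transverse fields commuting with these form a locally constant sheaf, and evaluation identifies its stalks with the fibers of $\nu\hF$. This sheaf is $K$-equivariant, so it descends to a locally constant sheaf $\cC_B$ on $B$. Represent a local section of $\cC_B$ by a $K$-invariant vector field $Z$ on $E$. Then $(Z,0)$ descends under $q$ to a smooth linear field $Z^\ell$, which is foliate by \eqref{eq:model}.

\begin{proposition}\label{prop:sheaf}
The sheaf $\cC$ is locally constant, and its local sections over $U$ are the classes of the fields $Z^\ell$.
\end{proposition}

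\begin{proof}
Let $y=q(e,v)$ be a regular point, so that $v$ is regular for $\cF_V$. Let $f$ be an orthonormal frame of $\nu_y\cF$, and put $m=\codim\cF$. The map induced by $dq$ on normal bundles is onto and commutes with holonomy transport. Lift $f$ to a tuple $(c,w)\in\fg^m\times(\nu_v\cF_V)^m$. Let $L'$ be the set of holonomy transports of $w$. It is a finite cover of $L_v$, and hence a compact manifold. Define
\[
\Psi:E\times L'\to(\nu\cF)^m,\qquad \Psi(e',w')=dq\big((e',c),w'\big).
\]

The bundle map $T\hF\oplus TL_v\to q^*T\cF$ is onto over the compact manifold $E\times L_v$, so it has a bounded right inverse. Hence paths in $L_y$ lift to $\widehat L_e\times L_v$, where $\widehat L_e$ is the leaf of $\hF$ through $e$. It follows that $\Psi$ maps $\widehat L_e\times L'$ onto the lifted leaf $L_f$ through $f$. By density and compactness,
\[
\Psi(E\times L')=\overline{L_f}.
\]

The flow $z_t$ of $Z$ preserves the trivialization of $\nu\hF$. So the flow of $Z^\ell$ moves $f$ along the curve $\Psi(z_t(e),w)$, which lies in $\overline{L_f}$. In particular $f$ stays orthonormal. As $f$ is arbitrary, $Z^\ell$ is transverse Killing. Its lift at $f$ agrees, modulo $TL_f$, with the lift of a section of $\cC_\reg$. Killing fields are determined by their $1$-jets, so $Z^\ell$ represents this section.

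We obtain a morphism of locally constant sheaves $p^*\cC_B\to\cC_\reg$ on the connected set $U\cap M_\reg$. By Sard's theorem, $\Psi:E\times L'\to\overline{L_f}$ is a submersion at some point. The morphism is onto at the corresponding point of $U$, and hence everywhere. Thus $\cC_\reg$ is constant on $p^{-1}(O)\cap M_\reg$ for each small ball $O\subset B$, and its sections are the classes of the $Z^\ell$. Every point of $M$ lies in some $B$, and connected open sets have connected regular part by (S2). The proposition follows.
\end{proof}

\begin{definition}[Singular Killing Foliation, \cite{ac}]
The foliation $\cF$ is \emph{Killing} if $\cC$ is a constant sheaf.
\end{definition}

By Proposition \ref{prop:sheaf}, this holds whenever $M$ is simply connected. Assume from now on that $\cF$ is Killing, and let $\fa$ be the space of global sections of $\cC$. It is abelian, since its elements commute with all global transverse fields. A partition of unity gives smooth representatives $\xi:\fa\to\fX(M)$, whose brackets lie in $\fX(\cF)$ by \eqref{eq:dense}. The fields $Z$ span $\nu\hF$, so along every leaf closure $B$ we have
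\begin{equation}\label{eq:span}
TB=T\cF+\xi(\fa).
\end{equation}

Let $M_0\subset M_\reg$ be the union of the principal leaves of $\oF$ contained in $M_\reg$. We call these leaves \emph{principal closures}. Suppose that $\xi(a)$ is tangent to $\cF$ at $y\in M_0$. On a local quotient, its flow fixes the image of $y$. It acts trivially on $T_y\oF/T_y\cF$, because $\fa$ is abelian. It also acts trivially on $\nu_y\oF$, because it is tangent to $\oF$, which is regular near $y$. Hence $a=0$. So there is an $\fa$-valued $1$-form $\theta$ on $M_0$ defined by
\[
\theta(\xi(a))=a,\qquad \theta|_{T\cF}=0,\qquad \theta|_{\nu\oF}=0 .
\]

This form is $\cF$-basic and invariant under $\xi(\fa)$. Cartan's formula gives $i_vd\theta=0$ for all $v\in T\oF$. Therefore $\theta$ is closed on each principal closure $L$. By Stokes' theorem, the period map
\[
\per:H_1(L;\Z)\to\fa,\qquad \per(\gamma)=\int_\gamma\theta,
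\]
is unchanged when $\gamma$ is moved through cycles in principal closures.

\begin{definition}[Periods and Vanishing Periods]
The \emph{period group} $\Gamma\subset\fa$ is the image of $\per$. For a leaf closure $B$ with tube $U$, and a principal closure $L\subset U$, the group of \emph{vanishing periods} is
\[
\Gamma_B=\per\big(\ker(p_*:H_1(L;\Z)\to H_1(B;\R))\big).
\]
We write $\fa_B$ for its linear span.
\end{definition}

These groups are finitely generated. They do not depend on $L$, because $M_0$ and $U\cap M_0$ are connected. The group $\Gamma$ spans $\fa$, since a nowhere vanishing form on the compact manifold $L$ cannot be exact.

\begin{proposition}\label{prop:lattice}
Let $B$ be a leaf closure with tube $U$, and let $L\subset U$ be a principal closure. Then:
\begin{enumerate}[i)]
\item the image of $H_1(L;\Z)$ in $H_1(B;\Z)$ has finite index;
\item $\Gamma_B$ is a lattice in $\fa_B$;
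\item there is a smooth closed $\fa/\fa_B$-valued $1$-form on $U$ whose restriction to every principal closure in $U$ is $\theta$ modulo $\fa_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $L=q(E\times L_v)$ for some $v$. The maps $E\times L_v\to L\to B$ are submersions of compact connected manifolds. They are therefore fiber bundles with compact fibers, and their images in $\pi_1$ and $H_1$ have finite index. This gives (i).

Define an $\fa$-valued $1$-form $\omega$ on $E$ by requiring that $\omega|_{T\hF}=0$ and that $\omega(Z)$ is the class of $Z^\ell$. It is $K$-invariant, and $q^*\theta=\omega$ on $E\times L_v$. In particular $\omega$ is closed. For $\zeta$ in the Lie algebra $\fk$ of $K$, its value $\iota(\zeta)$ on the fundamental field $\zeta_E$ is therefore constant.

Since $dq(\zeta_E,0)=dq(0,\zeta v)$, we have $\iota(\zeta)=0$ exactly when the linear field $v\mapsto\zeta v$ is tangent to $\cF_V$ at generic points, and hence everywhere. Thus $\ker\iota$ is the Lie algebra of
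\[
K'=\{k\in K^0: k\text{ maps each leaf of }\cF_V\text{ to itself}\}.
\]
This normal subgroup of the identity component $K^0$ is closed, because $\cF_V$ is closed. As $\iota$ is $\mathrm{Ad}$-invariant, $K^0/K'$ is a torus, and $\iota$ identifies its Lie algebra with $\iota(\fk)$. Let $\Delta\subset\iota(\fk)$ be its integral lattice.

On a $K^0$-orbit, $\omega$ is the pullback of the Maurer--Cartan form of this torus. So the periods of loops in the orbit form a subgroup of finite index in $\Delta$. These loops project to points of $B$, and hence this subgroup lies in $\Gamma_B$.

Conversely, each element of $\Gamma_B$ has a nonzero multiple of the form $\int_\gamma\omega$, where $\gamma\in H_1(E;\Z)$ maps to zero in $H_1(B;\R)$. Put $\gamma'=\sum_{k\in K/K^0}k_*\gamma$, so that $\int_{\gamma'}\omega=|K/K^0|\int_\gamma\omega$. The image of $\gamma'$ in $H_1(E/K^0;\R)$ is invariant under $K/K^0$ and maps to zero in $H_1(B;\R)$. It therefore vanishes. By the exact sequence
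\[
H_1(K^0;\Z)\to H_1(E;\Z)\to H_1(E/K^0;\Z),
\]
a nonzero multiple of $\gamma'$ comes from $K^0$. So every element of $\Gamma_B$ has a nonzero multiple in $\Delta$. Since $\Gamma_B$ is finitely generated, it is commensurable with $\Delta$. This proves (ii), with $\fa_B=\iota(\fk)$.

Finally, $\omega$ modulo $\fa_B$ is $K$-basic, so it descends to a closed form on $B$. Its pullback under $p$ satisfies (iii).
\end{proof}

\section{Deformation of Infinitesimally Closed Foliations}\label{sec:deform}

This section shows that every small perturbation of the periods is realized by an SRF. Let $\tau_0\in\Hom(\Gamma,\fa)$ denote the inclusion.

\begin{theorem}\label{thm:main}
Let $\cF$ be an infinitesimally closed SRF on a compact connected Riemannian manifold $(M,g)$. Suppose that $M$ is simply connected or, more generally, that $\cF$ is Killing. For $\tau$ near $\tau_0$ there are automorphisms $P_\tau$ of $TM$ and metrics $g_\tau$, depending smoothly on $\tau$, with $P_{\tau_0}=I$ and $g_{\tau_0}=g$, such that:
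\begin{enumerate}[i)]
\item $P_\tau^{-1}T\cF$ is tangent to an SRF $\cF_\tau$ of $(M,g_\tau)$, whose leaves lie in the leaves of $\oF$;
\item at every point, the germs of $\cF_\tau$ and $\cF$ are diffeomorphic;
\item $\cF_\tau$ is closed whenever $\tau(\Gamma)$ is a lattice in $\fa$, and such $\tau$ are dense;
\item for such $\tau$, the torus $\fa/\tau(\Gamma)$, of dimension $\dim\oF-\dim\cF$, acts effectively and isometrically on $M/\cF_\tau$, and the preimages of its orbits are the leaves of $\oF$.
\end{enumerate}
In particular, $\cF$ is a limit of closed singular Riemannian foliations.
\end{theorem}

\begin{proof}
We proceed in five steps.

\medskip
\noindent\textbf{1) A form with the prescribed periods.}
Cover $M$ by finitely many tubes $U_i$ around leaf closures $B_i$. Using functions of the distances to the $B_i$, choose a subordinate partition of unity $\rho_i$ which is constant on leaf closures. Fix a complement of each $\fa_{B_i}$ in $\fa$.

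By Proposition \ref{prop:lattice}(ii), there is a unique linear map $D_i:\fa\to\fa$ which equals $\tau$ on $\Gamma_{B_i}$ and the identity on this complement. For a principal closure $L\subset U_i$, the homomorphism
\[
(D_i-\tau)\circ\per:H_1(L;\Z)\to\fa
\]
vanishes on the kernel of $H_1(L;\Z)\to H_1(B_i;\R)$. By Proposition \ref{prop:lattice}(i), it comes from a unique class in $H^1(B_i;\fa)$. This class does not depend on $L$, since $U_i\cap M_0$ is connected. Let $\alpha_i$ be the pullback to $U_i$ of its harmonic representative. On each principal closure in $U_i$, the form
\[
\theta_i=D_i\theta-\alpha_i
\]
is closed and has period map $\tau\circ\per$.

Both $D_i$ and $\alpha_i$ are affine in $\tau$, with $D_i=I$ and $\alpha_i=0$ at $\tau_0$. Take $\tau$ so close to $\tau_0$ that all $D_i$ and $D=\sum\rho_iD_i$ are invertible, and that the smooth form
\[
\alpha=D^{-1}\sum\rho_i\alpha_i
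\]
is admissible on $M$. Put $P_\tau=P_\alpha$. On every principal closure, the form
\[
\theta_\tau=\sum\rho_i\theta_i=D(\theta-\alpha)
\]
is closed, has period map $\tau\circ\per$, and has kernel $\cD_\alpha$.

\medskip
\noindent\textbf{2) Reduction to closed forms.}
The form $\alpha$ need not be closed. We show that near each leaf closure $B$ it can be replaced by a closed form without changing $\cD_\alpha$.

Let $J$ be the set of indices $i$ with $B\subset\operatorname{supp}\rho_i$. Choose a tube $U$ around $B$ which lies in $U_i$ for $i\in J$ and misses the other supports. Fix $j\in J$. For $i\in J$, the form
\[
\theta_i-\theta_j=(D_i-D_j)\theta-(\alpha_i-\alpha_j)
\]
has no periods on the principal closures in $U$. Since $\alpha_i-\alpha_j$ is closed on $U$, it follows that $D_i-D_j$ vanishes on $\Gamma_B$, and hence on $\fa_B$.

By Proposition \ref{prop:lattice}(iii), $\theta_i-\theta_j$ then agrees along the principal closures with a smooth closed form on $U$. By part (i) of the same proposition, this form is exact. Write it as $d\psi_i$, with $\psi_i$ vanishing at a fixed point of $U$, and define the closed form
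\[
\beta=D_j^{-1}\Big(\alpha_j-d\sum_{i\in J}\rho_i\psi_i\Big).
\]
It depends smoothly on $\tau$ and vanishes at $\tau_0$. The $\rho_i$ are constant on the principal closures, so along them $D(\theta-\alpha)=D_j(\theta-\beta)$.

Evaluate this identity on a field $v=X+\xi(a)$, with $X\in\fX(\cF)$ and $a\in\fa$. We get
\begin{equation}\label{eq:compare}
D\big(a-\alpha(v)\big)=D_j\big(a-\beta(v)\big)
\end{equation}
on $U\cap M_0$, and by continuity on all of $U$. Taking $X=0$ gives
\begin{equation}\label{eq:compare2}
D(I-\alpha\xi)=D_j(I-\beta\xi),
\end{equation}
so $\beta$ is admissible. A vector $v$ lies in $\cD_\alpha$ exactly when it can be written as $X+\xi(a)$ with $X\in T\cF$ and $a=\alpha(v)$, and likewise for $\beta$. Hence \eqref{eq:compare} gives $\cD_\alpha=\cD_\beta$ on $U$.

By Proposition \ref{prop:twist}, $\cD_\alpha$ is tangent to a singular foliation $\cF_\tau$ satisfying (ii). Its leaves lie in those of $\oF$ by \eqref{eq:span}.

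\medskip
\noindent\textbf{3) The metric.}
The tubes of Step 2 do not depend on $\tau$. Cover $M$ by finitely many of them, with closed forms $\beta_k$. Choose a subordinate partition of unity $\sigma_k$ which is constant on the leaves of $\oF$. Define $g_\tau$ through its cometric,
\[
g_\tau^{-1}=\sum\sigma_k\,(P_{\beta_k}^*g)^{-1}.
\]
Each $P_{\beta_k}^*g$ is bundle-like on the regular part of $\cF_\tau$, and each $\sigma_k$ is constant on the leaves of $\cF_\tau$. So $g_\tau$ is bundle-like there as well. By Lemma \ref{lem:adapted} it is adapted, which proves (i).

\medskip
\noindent\textbf{4) Closed leaves.}
Identify $\fa$ with $\R^d$. The homomorphisms $\tau$ with values in $\Q^d$ are dense, and near $\tau_0$ their images are lattices.

Suppose that $\tau(\Gamma)$ is a lattice. Since $\theta_\tau\xi=D(I-\alpha\xi)$ is invertible, integration of $\theta_\tau$ defines a submersion
\begin{equation}\label{eq:albanese}
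L\to\fa/\tau(\Gamma)
\end{equation}
on each principal closure $L$. It is onto on fundamental groups, so its fibers are connected. They are the leaves of $\cF_\tau$ in $L$. Thus all leaves of $\cF_\tau$ in $M_0$ are compact.

Let $B'$ be the closure of any leaf of $\cF_\tau$. A tube around $B'$ meets $M_0$, so it contains a compact leaf. By (S3), this leaf projects onto a leaf which is both compact and dense in $B'$. Hence $B'$ is a single leaf, which proves (iii).

\medskip
\noindent\textbf{5) The torus action.}
Consider the smooth fields
\[
\xi_\tau(a)=\xi\big((I-\alpha\xi)^{-1}D^{-1}a\big),\qquad a\in\fa .
\]
On a tube of Step 2, equation \eqref{eq:compare2} gives $\xi_\tau(a)=P_\beta^{-1}\xi(D_j^{-1}a)$, where $D_j$ is constant. By Proposition \ref{prop:twist}, these fields are transverse Killing for $\cF_\tau$ and each of the metrics $P_{\beta_k}^*g$. They annihilate the $\sigma_k$, so they are transverse Killing for $g_\tau$. By (S4), their flows induce isometries of $M/\cF_\tau$.

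We have $\theta_\tau(\xi_\tau(a))=a$. So the time-one flow of $\xi_\tau(a)$ acts on the base of \eqref{eq:albanese} as translation by $a$. Since $M_0$ is dense, these isometries form an effective action of $\fa/\tau(\Gamma)$. Finally, $T\cF_\tau+\xi_\tau(\fa)=T\cF+\xi(\fa)$ at every point. By \eqref{eq:span}, the orbits are the images of the leaves of $\oF$.
\end{proof}

The metrics $g_\tau$ converge smoothly to $g$, so open curvature conditions on $M$ survive the deformation. As an illustration, we obtain a singular counterpart of an inequality of \cite{ct}.

\begin{corollary}
Let $\cF$ be an infinitesimally closed SRF on a compact simply connected manifold of positive sectional curvature. Then
\[
\dim\oF-\dim\cF\leq\Big\lfloor\frac{\codim\cF+1}{2}\Big\rfloor .
\]
\end{corollary}

\begin{proof}
We may assume that $n=\codim\cF\geq2$. Take $\tau$ near $\tau_0$ such that $\tau(\Gamma)$ is a lattice and $g_\tau$ has positive curvature. Then $M/\cF_\tau$ is a positively curved Alexandrov space of dimension $n$. By \cite{hase}, a torus acting effectively and isometrically on such a space has dimension at most $\lfloor(n+1)/2\rfloor$. Now apply Theorem \ref{thm:main}(iv).
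\end{proof}

\section{Foliations Without Closed Approximations}\label{sec:perles}

This section shows that the approximation theorem fails for general SRFs, even for homogeneous foliations of round spheres.

\begin{definition}[Foliation of a Configuration]
A \emph{configuration} $A$ is a family $a_1,\dots,a_n$ of pairwise independent linear forms spanning $(\R^3)^*$. Its \emph{lines} are the maximal sets of indices whose forms span a plane. It is \emph{rational} if there are vectors $b_1,\dots,b_n$ in a $\Q$-vector space such that corresponding subfamilies of $(a_i)$ and $(b_i)$ have the same rank. We denote by $\cF_A$ the SRF of the round sphere $S^{2n-1}\subset\mathbb C^n$ given by the orbits of the isometric $\R^3$-action
\[
t\cdot z=\big(e^{\sqrt{-1}\,a_1(t)}z_1,\dots,e^{\sqrt{-1}\,a_n(t)}z_n\big).
\]
\end{definition}

The leaf of $\cF_A$ through $z$ has dimension $\operatorname{rank}\{a_i:z_i\neq0\}$. In the next theorem, the foliation $\cG$ is not assumed to be homogeneous or close to $\cF_A$.

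\begin{theorem}\label{thm:config}
The following are equivalent:
\begin{enumerate}[i)]
\item the configuration $A$ is rational;
\item for some metric on $S^{2n-1}$ there is a closed SRF $\cG$ with $\dim T_z\cG=\dim T_z\cF_A$ for all $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ is rational, replace the $a_i$ by rational forms with the same ranks. The resulting orbits are those of a torus, and (ii) follows.

Conversely, let $\cG$ be as in (ii). A configuration with a line missing only one index is rational, so we may assume that every line misses at least two. Let $C_i$ be the $i$-th coordinate circle. For a line $\ell$, let $S_\ell$ be the corresponding coordinate sphere, and put $S_\ell^\circ=S_\ell\setminus\bigcup_i C_i$.

The $C_i$ are the components of the set of points with one-dimensional leaves, so they are leaves of $\cG$. The $S_\ell^\circ$ are the components of the set of points with two-dimensional leaves, so they are saturated. The regular part $R$ is the complement of the spheres $S_\ell$. These have codimension at least four, so $R$ is simply connected.

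\medskip
\noindent\textbf{1) The rational vectors.}
For $x\in R$, let $\widetilde L_x$ be the holonomy cover of the leaf of $\cG$ through $x$, based at $x$. By Reeb stability \cite{mm}, these compact manifolds form a fiber bundle over $R$. Hence the spaces $H^1(\widetilde L_x;\Q)$ form a trivial local system, and we identify all of them with a single $\Q$-vector space $\Lambda$.

A connected saturated open set $O$ has connected regular part, so pullback defines a map $H^1(O;\Q)\to\Lambda$. If $O$ is a tube around a leaf $L_y$, this map is injective, because $\widetilde L_x\to L_y$ is a fiber bundle with compact fibers. Denote its image by $\Lambda_y$. Then $\Lambda_y\subset\Lambda_{y'}$ for all $y'$ in the tube.

Let $b_i\in\Lambda$ be the image of the class of $d\arg z_i/2\pi$ on a thin tube around $C_i$. It is nonzero. On the principal part of $\cG|_{S_\ell^\circ}$, which is connected, the dimension of $\Lambda_y$ is constant. Hence $\Lambda_y$ is a fixed subspace $\Lambda_\ell$ there. The principal leaves of $S^\circ_\ell$ near $C_i$ are closed surfaces fibering over a circle. Therefore
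\begin{equation}\label{eq:lines}
\dim\Lambda_\ell\leq2,\qquad b_i\in\Lambda_\ell\ \text{ for } i\in\ell .
\end{equation}

\medskip
\noindent\textbf{2) The slice at a circle.}
Fix a point of $C_i$, and let $V$ be the normal space of $C_i$ there, with its closed infinitesimal foliation. For a line $\ell\ni i$, the submanifold $S_\ell$ is invariant under the homotheties of the tube around $C_i$. It thus meets the slice in a saturated linear subspace $W_\ell\subset V$. These subspaces intersect pairwise in $\{0\}$. The leaves in $W_\ell\setminus\{0\}$ are circles, and the leaves outside $\bigcup_\ell W_\ell$ are surfaces.

Let $\pi_\ell$ be the orthogonal projection onto $W_\ell$. By equidistance, the polynomial $|\pi_\ell v|^2/2$ is basic, that is, constant on the leaves. Its gradient is $\pi_\ell v$. The inner product of the gradients of two basic polynomials is basic. Hence composition with $e^{t\pi_\ell}$ preserves the space of homogeneous basic polynomials of each degree. So does composition with $\pi_\ell=\lim_{t\to\infty}e^{-t}e^{t\pi_\ell}$.

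By a theorem of Lytchak and Radeschi \cite{lr}, the leaves of a closed infinitesimal foliation are the common level sets of its homogeneous basic polynomials. Thus $e^{t\pi_\ell}$ permutes the leaves, and $\pi_\ell$ maps leaves into leaves.

In particular, $e^{t\pi_\ell}$ preserves the singular set, and hence each $W_m$. For $m\neq\ell$ we get $\pi_\ell W_m\subset W_\ell\cap W_m=\{0\}$. So these subspaces are pairwise orthogonal. The sum $W_\ell\oplus W_m$ is saturated, being the zero set of $|v|^2-|\pi_\ell v|^2-|\pi_mv|^2$.

Let $w\in W_\ell$ and $w'\in W_m$ be nonzero, and let $c$ and $c'$ be their leaves. The leaf through $w+w'$ is a compact surface contained in $c\times c'$. It is therefore equal to the torus $c\times c'$.

\medskip
\noindent\textbf{3) Two lines through a point.}
We claim that, for distinct lines $\ell$ and $m$ containing $i$,
\begin{equation}\label{eq:meet}
\Lambda_\ell\cap\Lambda_m=\Q\,b_i .
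\end{equation}
Identify a small ball in $V$ with its image under the exponential map. Choose small $w$ and $w'$ as above, lying on principal leaves of $S_\ell^\circ$ and $S_m^\circ$. Let $b\in\Lambda_\ell\cap\Lambda_m$.

For $0<s\leq1$, the loop $\gamma_s=\{w\}\times sc'$ lies in the regular leaf through $x_s=w+sw'$. For small $s_0$, the loop $\gamma_{s_0}$ is contractible in a tube around $L_w$, and $b$ comes from this tube. The holonomy groups at the points $x_s$, $s_0\leq s\leq1$, have bounded order. So a fixed power of $\gamma_s$ lifts to a continuous family of loops in the $\widetilde L_{x_s}$. The value of $b$ on these loops is constant, and hence zero.

Thus, at $x=w+w'$, the class $b$ vanishes on the lift of a power of $\{w\}\times c'$. By symmetry, the same holds for $c\times\{w'\}$. Let $T\subset\widetilde L_x$ be the component of the preimage of $c\times c'$ through the base point. The two lifted loops span $H_1(T;\Q)$, so $b|_T=0$.

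The torus $T$ is a component of a fiber of $\widetilde L_x\to C_i$. It is therefore the fiber of a fibration of $\widetilde L_x$ over a finite cover of $C_i$. By the Wang sequence, the kernel of $H^1(\widetilde L_x;\Q)\to H^1(T;\Q)$ is spanned by $b_i$. This proves \eqref{eq:meet}.

\medskip
\noindent\textbf{4) The $b_i$ are not all proportional.}
By the Sylvester--Gallai theorem, some line $\ell=\{i,j\}$ has exactly two elements. Then $S_\ell$ is a $3$-sphere. The form $d\arg z_i/2\pi$ is defined on a connected saturated neighborhood of $C_i\cup S_\ell^\circ$, obtained as a union of thin tubes, and there it represents $b_i$. The same holds for $j$.

The boundary of a thin tube around $C_i$ in $S_\ell$ is a connected saturated surface, and hence a leaf $L_y$. The classes of $d\arg z_i$ and $d\arg z_j$ are independent on this torus. Since $H^1(L_y;\Q)\to\Lambda$ is injective, $b_i$ and $b_j$ are independent.

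\medskip
\noindent\textbf{5) The ranks agree.}
Write $ij$ for the line containing two distinct indices $i$ and $j$. Suppose that $b_i$ and $b_j$ are proportional. For every $k\notin ij$, equations \eqref{eq:lines} and \eqref{eq:meet} give
\[
b_i\in\Lambda_{ik}\cap\Lambda_{jk}=\Q\,b_k .
\]
Fix one such $k$, and repeat the argument with the pair $i,k$. This covers the remaining indices of $ij$. So all the vectors are proportional, contradicting Step 4. Hence the $b_i$ are pairwise independent.

By \eqref{eq:lines}, $\Lambda_{ij}$ is then spanned by $b_i$ and $b_j$, and it contains $b_k$ for $k\in ij$. It does not contain $b_k$ for $k\notin ij$, since otherwise $b_k\in\Lambda_{ij}\cap\Lambda_{ik}=\Q\,b_i$. So $(a_i)$ and $(b_i)$ have the same dependent pairs and triples. Finally, $\dim\Lambda\leq3$, because the manifold $\widetilde L_x$ of Step 3 is a $2$-torus bundle over a circle. Therefore all ranks agree, and $A$ is rational.
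\end{proof}

\begin{corollary}\label{cor:perles}
There is an SRF of the round sphere $S^{17}$, given by the orbits of an isometric $\R^3$-action, which is not a limit of closed singular Riemannian foliations, for any choice of metrics.
\end{corollary}

\begin{proof}
Perles found nine points in the real plane whose collinearities cannot be reproduced exactly by points with rational coordinates; see \cite[Sec.~5.5]{grunbaum} and \cite{ziegler}. Their homogeneous coordinates form a configuration $A$ which is not rational. Two orthogonal projections at distance less than $1$ have the same rank. So a foliation sufficiently close to $\cF_A$ has the same leaf dimension as $\cF_A$ at every point. By Theorem \ref{thm:config}, it is not a closed SRF.
\end{proof}

\begin{remark}
One may also consider a weaker kind of limit, in which only some generating vector fields converge and the singular leaves may gain dimension. In that sense $\cF_A$ is a limit of orbit foliations of tori, obtained by perturbing the $a_i$ to rational forms. Theorem \ref{thm:config} shows that every such approximation must change the stratification by leaf dimension. We do not decide whether every SRF on a compact simply connected manifold admits closed approximations of this weaker kind.
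\end{remark}

\end{document}
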